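# Logarithmic Strichartz estimates in nonpositive curvature without bilinear restriction theory

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier work, and what is new

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$ and nonpositive sectional curvature. Put $P=\sqrt{-\Delta}$. Call $(p,q)$ *admissible* if
$$\frac2p+\frac dq=\frac d2,\qquad p\ge2,\quad 2<q<\infty .$$

**Theorem.** *Let $(p,q)$ be admissible and let $\chi\in C_c^\infty((0,\infty))$ be real. For $0<h\le\frac12$,*
$$\|e^{it\Delta}\chi(-h^2\Delta)f\|_{L^p([0,\,h\log(1/h)];L^q(M))}\le C\|f\|_2. \tag{1}$$
*Consequently,*
$$\|e^{it\Delta}f\|_{L^p([0,1];L^q(M))}\le C\big\|(1+P)^{1/p}(\log(2+P))^{-1/p}f\big\|_2. \tag{2}$$

The sign of $t$ is immaterial, by complex conjugation.

**Earlier results.** Burq, Gérard and Tzvetkov [4] proved (1) on intervals of length $h$, and hence (2) without the logarithm, on every compact manifold. Blair, Huang and Sogge [2] proved three improvements.

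- For $p=q=2(d+2)/d$, they gained the power $d/(d+2)^2$ of the logarithm.
- For the same exponents in negative curvature, they gained the power $1/(d+2)$, and obtained (1) when $d=2$.
- For $p=2$ and $d\ge3$, they gained a factor $(\log\log)^{-1/2}$.

The Theorem contains all three, since $d/(2(d+2))$ is at least as large as both powers. Huang and Sogge [6] later proved it in the form stated above.

These are the simplest proofs I know, although I could not search the literature and cite from memory. Both decompose phase space with $h$-dependent pseudodifferential operators and prove dispersive bounds for the pieces. Both then recombine the pieces using Lee's bilinear oscillatory integral theorem [8], which rests on the Wolff–Tao induction on scales.

**What is new.** The contribution is the proof. It uses no bilinear restriction theorem, induction on scales, microlocal cutoffs, Egorov theorem or adapted coordinates. Apart from textbook facts, it quotes only the classical results (A) and (B) below, which the earlier proofs also use.

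At rescaled time $D$, the Schrödinger kernel is a sum of up to $e^{CD}$ terms of size $O(D^{-d/2})$, one for each connecting geodesic. We show that, after integration against suitable test functions, the sum obeys the bound for a single term (Proposition 3). Geodesics that carry much of a test function are few, so they rarely cross. The others contribute little, because $\mathbb R^d$ does not contain $d+1$ nonzero orthogonal vectors.

**Borrowed ideas.** Lemma 2 counts Gowers cubes [5], and inequalities between such counts appear in Shkredov [9]. Combining Fourier analysis on $h^{1/2}$-cubes with tube counting goes back to Bourgain [3]. Removing extreme heights by a crude kernel bound is as in [2, 3]. The summation in §5 adapts Keel and Tao [7].

## 2. Preliminaries

### Geometry and quoted results

Write $M=\widetilde M/\Gamma$, and let $\rho$ be the distance on the universal cover $\widetilde M$. By Cartan–Hadamard, $\widetilde M$ has a global chart $\mathbb R^d$, and $\exp_x^{-1}y$ is smooth in $(x,y)$. Identify $M$ with a bounded fundamental domain $\Omega\subset\mathbb R^d$. We use these standard facts:

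- $\iota:=\inf\{\rho(\gamma x,x):x\in\widetilde M,\ \gamma\ne1\}>0$.
- At most $Ce^{CR}$ elements $\gamma$ satisfy $\rho(\gamma x,y)\le R$.
- $|\nabla_x^2\rho^2|\le C(1+\rho)$.
- At bounded speeds, the time-$t$ geodesic flow is $Ce^{C|t|}$-Lipschitz.

**(A) Short-time and Littlewood–Paley estimates** [4, §2]. On any compact manifold, (1) holds with $[0,h]$ as the time interval. Also, for a suitable real $\chi\in C_c^\infty((0,\infty))$ and $2\le q<\infty$,
$$\|v\|_q\le C\|v\|_2+C\Big(\sum_{n\ge1}\|\chi(-4^{-n}\Delta)v\|_q^2\Big)^{1/2}.$$

**(B) Hadamard's parametrix with Bérard's bounds** ([1]; see also [10, §§2.4, 3.6]). For a sufficiently large fixed $N$,
$$\cos(\tau P)(x,y)=\sum_{\gamma\in\Gamma}\sum_{j=0}^N u_j(\gamma x,y)\,W_j(\tau,\rho(\gamma x,y))+O(e^{C|\tau|}).$$
Here $W_j(\tau,|v|)$ is the distribution on $\mathbb R^d$, supported in $|v|\le|\tau|$, with Fourier transform $(-\partial_\lambda)^j\cos(\tau\sqrt\lambda)|_{\lambda=|\xi|^2}$. The coefficients are smooth and satisfy $|u_j|+|\nabla u_0|\le Ce^{C\rho}$. The function $u_0$ is the inverse square root of the Jacobian of the exponential map, so $0<u_0\le1$.

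### Normalization

Until the last paragraph of §5, norms and kernels on $M$ refer to the measure $h^{-d/2}dV$. Write $z=(t,x)$, $w=(s,y)$ and $d\mu=h^{-d/2}dt\,dV$. Set
$$U(t)=e^{ith\Delta/2}\chi(-h^2\Delta),\qquad SF=\int U(t)^*F(t)\,dt,$$
$$B(F,G)=\langle SG,SF\rangle=\iint K(z,w)\overline{F(z)}G(w)\,d\mu(z)\,d\mu(w),$$
where $K$ is the kernel of $U(t)U(s)^*$. Clearly
$$\|SF\|_2\le C\|F\|_{L^1L^2}. \tag{3}$$
Since $\frac1p+\frac d{2q}=\frac d4$, the powers of $h$ cancel on rescaling, and the dual of (A) reads
$$\|SF\|_2\le C\|F\|_{L^{p'}L^{q'}}\quad\text{if $F$ is supported in a unit time interval.} \tag{4}$$
We must extend (4) to intervals of length comparable to $\log(1/h)$.

**Lemma 1.** *For $|t-s|\ge1$,*
$$K(z,w)=\sum_{\gamma}a_\gamma(z,w)e^{i\Phi_\gamma(z,w)/h}+O(h^{1/2}e^{C|t-s|}),$$
*where*
$$\Phi_\gamma=\frac{\rho(\gamma x,y)^2}{2(t-s)},\qquad a_\gamma=\frac{u_0(\gamma x,y)}{(2\pi i(t-s))^{d/2}}\,\chi^2\Big(\frac{\rho(\gamma x,y)^2}{(t-s)^2}\Big).$$

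*Proof.* Take $s=0$. For $b\in C_c^\infty(\mathbb R^n)$ and $|t|\ge1$, quadratic stationary phase gives, uniformly in $v$,
$$(2\pi h)^{-n}\!\int e^{i(v\cdot\xi-t|\xi|^2/2)/h}b(\xi)\,d\xi=(2\pi iht)^{-n/2}e^{i|v|^2/(2ht)}\big(b(v/t)+O(h)\big). \tag{5}$$
Let $m(\lambda)=e^{-ith\lambda/2}\chi^2(h^2\lambda)$, and write $m(\sigma^2)=\int k(\tau)\cos(\tau\sigma)\,d\tau$ with $k$ even. By (5) with $n=1$, $|k|\le Ch^{-1/2}$.

For $|\tau|\ge C_1|t|$ with $C_1$ large, integration by parts shows that $k$ and its derivatives are $O((h/|\tau|)^L)$ for every $L$. Cutting $k$ off smoothly to $|\tau|\le2C_1|t|$ therefore changes $m$ by $O(h^\infty)$ in $\mathcal S([0,\infty))$. This changes the kernel of $m(-\Delta)$, and each integral in the next display, by $O(h^\infty)$.

Integrate (B) against the truncated $k$. The kernel of $m(-\Delta)$ with respect to $dV$ is then
$$\sum_{\rho(\gamma x,y)\le2C_1|t|}\ \sum_{j=0}^N\frac{(-1)^ju_j(\gamma x,y)}{(2\pi)^d}\int e^{i\rho(\gamma x,y)\xi_1}m^{(j)}(|\xi|^2)\,d\xi+O(h^{-1/2}e^{C|t|}).$$
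Rescale $\xi$ and apply (5). Each derivative of $m$ gives a factor $O(h|t|)$, so the terms with $j\ge1$ and the error for $j=0$ total $O(h^{1-d/2}e^{C|t|})$. Multiplying by $h^{d/2}$ and using $d\ge2$ proves the lemma. ∎

In particular $|K|\le Ce^{C|t-s|}$. Interpolation with the $L^2$ bound gives the crude estimate
$$\|U(t)U(s)^*\|_{L^a\to L^{a'}}\le Ce^{C|t-s|}\qquad(1\le a\le2,\ |t-s|\ge1). \tag{6}$$

## 3. A counting lemma on the paraboloid

Write $\zeta=(\tau,\xi)\in\mathbb R\times\mathbb R^d$. Let $|\cdot|_*$ be the norm of any inner product on $\mathbb R^d$, and put $\beta=6/(d+2)!$.

**Lemma 2.** *Let $0\le\psi\le H$ be supported in $\{|\tau+\frac12|\xi|_*^2|\le\varepsilon\}$. Suppose that*
$$\int\psi\le1,\qquad \int_{|\xi-\xi_0|_*\le2\sqrt{d\varepsilon}}\psi\le\delta\quad\text{for all }\xi_0.$$
*Then $\|\psi*\psi\|_2^2\le C_dH\delta^\beta$.*

*Proof.* Replacing $\psi$ by $\psi/H$ and Lebesgue measure by $H\,d\zeta$, we may assume $H=1$. For $v_1,\dots,v_k\in\mathbb R^{1+d}$ define
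$$P_k(v)=\int\prod_{\omega\in\{0,1\}^k}\psi\Big(\zeta+\sum_i\omega_iv_i\Big)d\zeta,\qquad E_k=\int P_k(v)\,dv.$$
Then $E_2=\|\psi*\psi\|_2^2$ and $E_{k+1}=\int P_k^2$. Also $P_1\le1$ and $E_1\le1$.

*There are few $(d+1)$-dimensional cubes.* Suppose all vertices of a cube with edges $v_1,\dots,v_{d+1}$ lie in the support of $\psi$. Let $\xi_i$ be the spatial part of $v_i$. The second difference of $\tau+\frac12|\xi|_*^2$ over a two-dimensional face gives
$$|\langle\xi_i,\xi_j\rangle_*|\le4\varepsilon\qquad(i\ne j).$$
The $\xi_i$ are linearly dependent, so one of them can be written $\xi_i=\sum_{j\ne i}\alpha_j\xi_j$ with all $|\alpha_j|\le1$. Hence $|\xi_i|_*^2\le4d\varepsilon$. Keeping only the factors $\psi(\zeta)\prod_j\psi(\zeta+v_j)$ and summing over the choice of $i$, we get
$$E_{d+1}\le(d+1)\delta.$$

*Descent to $E_2$.* Let $k\ge2$ and $\lambda>0$. The set $\Lambda=\{P_1>\lambda\}$ has measure at most $1/\lambda$. For $v_1\notin\Lambda$, keep only the factors at $\zeta,\zeta+v_2,\dots,\zeta+v_k$ and at their translates by $v_1$. This gives
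$$\int P_k\,dv_2\cdots dv_k\le P_1(v_1)^k\le\lambda P_1(v_1).$$
By symmetry, the complement of $\Lambda^k$ contributes at most $k\lambda$ to $E_k$. Cauchy–Schwarz on $\Lambda^k$ now yields
$$E_k\le k\lambda+\lambda^{-k/2}E_{k+1}^{1/2}.$$
Optimizing in $\lambda$ gives $E_k\le(k+1)E_{k+1}^{1/(k+2)}$. Apply this for $k=2,\dots,d$. ∎

## 4. A time-averaged dispersive estimate

Put $\kappa=\beta/(15(d+10))$.

**Proposition 3.** *Let $I,J$ be unit intervals at distance $D\ge1$. Let $F,G$ be supported in $I\times M$ and $J\times M$ respectively. Assume $|F|,|G|\le1$ and $\|F(t)\|_1,\|G(t)\|_1\le1$ for every $t$. Then*
$$|B(F,G)|\le CD^{-d/2}\|F\|_{L^1(\mu)}\|G\|_{L^1(\mu)}+Ce^{CD}h^\kappa .$$

*Proof.* Write $X\lessapprox Y$ for $X\le Ce^{CD}Y$. Set
$$\eta=h^\kappa,\qquad r=(\eta h)^{1/2},\qquad\theta=h^{1/5},\qquad\delta=h^{1/30}.$$
These parameters satisfy
$$\sqrt\theta=\delta^3,\qquad\delta\le\eta,\qquad\sqrt r\le\eta\theta,\qquad\delta^\beta=\eta^{4+(d+2)/2}. \tag{7}$$
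By (3), $|B(F,G)|\le C$. We may therefore assume $C_*e^{C_*D}\eta\le1$ for a large fixed $C_*$. Thus $h$ is small, and each quantity shown below to be $\lessapprox\eta$ is less than $1$.

Let $d\nu=|G|\,d\mu$. This measure has total mass at most $1$.

**Step 1. Rays and tubes.** Only those $\gamma$ with $\rho(\gamma\Omega,\Omega)\le CD$ contribute in Lemma 1. We restrict to these, and their number is $\lessapprox1$.

For $z=(t,x)\in I\times\Omega$ and $w=(s,y)\in J\times\Omega$, let $\ell_{\gamma,z,w}$ be the constant-speed geodesic in $\widetilde M$ with $\ell(s)=y$ and $\ell(t)=\gamma x$. Call these geodesics *rays*. Their speeds are bounded, and during $J$ they stay in a fixed compact set. Define
$$\operatorname{dist}(\ell,\ell')=\sup_{t\in I\cup J}\rho(\ell(t),\ell'(t)),\qquad \mathcal T_\varepsilon(\ell)=\{(s,y)\in J\times\Omega:\rho(y,\ell(s))\le\varepsilon\}.$$

Suppose $\mathcal T_\varepsilon(\ell)\cap\mathcal T_\varepsilon(\ell')$ contains points at two times $s\neq s'$. Since
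$$\dot\ell(s)=\frac{\exp_{\ell(s)}^{-1}\ell(s')}{s'-s},$$
the positions and velocities of the two rays at time $s$ differ by $O(\varepsilon/|s-s'|)$. Hence $\operatorname{dist}(\ell,\ell')\lessapprox\varepsilon/|s-s'|$. This bounds the duration of the intersection. As $\|G(s)\|_1\le1$, we obtain
$$\nu\big(\mathcal T_\varepsilon(\ell)\cap\mathcal T_\varepsilon(\ell')\big)\lessapprox\frac{\varepsilon}{\operatorname{dist}(\ell,\ell')}. \tag{8}$$

**Step 2. Heavy rays rarely cross.** Call a ray *heavy* if $\nu(\mathcal T_\theta(\ell))>\delta$, and *light* otherwise.

There cannot be $L=\lceil2/\delta\rceil$ heavy rays at mutual distances at least $\sqrt\theta$. Indeed, by (7) and (8), the union of their $\theta$-tubes would have mass at least
$$L\delta-Ce^{CD}L^2\sqrt\theta\ge2-9Ce^{CD}\delta>1.$$
So a maximal $\sqrt\theta$-separated family $\{\ell_i\}$ of heavy rays has at most $2/\delta$ members. Let
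$$W=\bigcup_{\operatorname{dist}(\ell_i,\ell_j)\ge\iota/2}\mathcal T_{\sqrt\theta}(\ell_i)\cap\mathcal T_{\sqrt\theta}(\ell_j).$$
By (8), $\nu(W)\lessapprox\delta^{-2}\sqrt\theta\le\eta$. Moreover,
$$\text{for $w\notin W$ and any $z$, at most one $\gamma$ makes $\ell_{\gamma,z,w}$ heavy.} \tag{9}$$
To see this, note that two such rays both pass through $w$ and are at least $\iota$ apart at time $t$. Each is within $\sqrt\theta\le\iota/4$ of a member of the family, which forces $w\in W$.

**Step 3. Linearizing the phase.** Partition $I\times\Omega$ into cells $Q$, and $J\times\Omega$ into cells $Q'$, using a grid of side $r$ in $\mathbb R^{1+d}$. Put $m_Q=\int_Q|F|\,d\mu$, so that $\sum_Q m_Q=\|F\|_{L^1(\mu)}\le1$.

Let $Y_Q$ be the union of the cells $Q'$ with $\nu(Q')\le m_Q$. The pairs $(Q,Q')$ satisfying this inequality contribute to $|B(F,G)|$ at most
$$\Sigma=\sum_Q\int_{Y_Q}\Big|\int_QK(z,w)\overline{F(z)}\,d\mu(z)\Big|\,d\nu(w).$$
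Since $K(w,z)=\overline{K(z,w)}$, the other pairs contribute at most the same expression with $(F,I)$ and $(G,J)$ interchanged. The hypotheses are symmetric, so it suffices to bound $\Sigma$.

Discard the cells with $m_Q=0$. Choose $z_Q=(t_Q,x_Q)\in Q$ and define
$$\widehat F_Q(\zeta)=\int_Qe^{i\zeta\cdot(z-z_Q)/h}\,\overline{F(z)}\,d\mu(z),\qquad\zeta_{Q,\gamma}(w)=\nabla_z\Phi_\gamma(z_Q,w).$$
For $z\in I\times\operatorname{conv}\Omega$ we have $|a_\gamma|\le CD^{-d/2}$ and $|\nabla_za_\gamma|+|\nabla_z^2\Phi_\gamma|\lessapprox1$. In Lemma 1, freeze each amplitude and linearize each phase at $z_Q$. The total error in $K$ is $\lessapprox h^{1/2}+r+r^2/h\le3\eta$. Therefore
$$\Sigma\le CD^{-d/2}\sum_{Q,\gamma}\int_{Y_Q}|\widehat F_Q(\zeta_{Q,\gamma}(w))|\,d\nu(w)+Ce^{CD}\eta. \tag{10}$$

Split each integral according to whether $\ell_{\gamma,z_Q,w}$ is heavy or light. By (9) and $|\widehat F_Q|\le m_Q$, the heavy parts sum to at most
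$$\|F\|_{L^1(\mu)}\big(\|G\|_{L^1(\mu)}+Ce^{CD}\nu(W)\big).$$
Their contribution to (10) has the required size. It remains to prove, for each fixed $Q$ and $\gamma$, that
$$\int_Z|\widehat F_Q(\zeta(w))|\,d\nu(w)\lessapprox\eta\,m_Q, \tag{11}$$
where $\zeta=\zeta_{Q,\gamma}$, $\ell_w=\ell_{\gamma,z_Q,w}$ and $Z=\{w\in Y_Q:\ell_w\text{ is light}\}$.

**Step 4. Light rays.** Write $\zeta(w)=(\tau(w),\xi(w))$, and let $|\cdot|_*$ be the Riemannian norm on covectors at $x_Q$. By the first variation formula, $\xi(w)$ is the covector dual to $\dot\ell_w(t_Q)$, pulled back by $\gamma$. Also
$$\tau(w)=-\tfrac12|\xi(w)|_*^2.$$
All the rays $\ell_w$ pass through $\gamma x_Q$ at time $t_Q$. The Lipschitz bound for the geodesic flow therefore gives
$$|\xi(w)-\xi(w_0)|_*\le\varepsilon\quad\Longrightarrow\quad w\in\mathcal T_{Ce^{CD}\varepsilon}(\ell_{w_0}). \tag{12}$$

Let $B_r$ be a ball of radius $r$ in $\mathbb R^{1+d}$, and define
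$$\psi(\zeta)=|B_r|^{-1}\,\nu\{w\in Z:|\zeta(w)-\zeta|\le r\}.$$
We check the hypotheses of Lemma 2.

- *Mass and support.* We have $\int\psi=\nu(Z)\le1$. Since $\zeta(w)$ is bounded, $|\tau+\frac12|\xi|_*^2|\le Cr$ on the support of $\psi$.
- *Height.* By (12), the set defining $\psi(\zeta)$ lies in a tube of radius $\lessapprox r$. Such a tube meets $\lessapprox r^{-1}$ cells, and each cell of $Y_Q$ has mass at most $m_Q$. Hence $\psi\lessapprox m_Qr^{-d-2}$.
- *Caps.* The integral of $\psi$ over $|\xi-\xi_0|_*\le C\sqrt r$ is at most $\nu\{w\in Z:|\xi(w)-\xi_0|_*\le C'\sqrt r\}$. If this set contains a point $w_0$, then by (12) and (7) it lies in $\mathcal T_\theta(\ell_{w_0})$. Its mass is at most $\delta$ because $\ell_{w_0}$ is light.

Lemma 2 gives
$$\|\psi*\psi\|_2^2\lessapprox m_Qr^{-d-2}\delta^\beta.$$

The function $\widehat F_Q$ varies by at most $Cm_Qr^2/h=C\eta m_Q$ on a ball of radius $r$. So the left side of (11) is at most $\int|\widehat F_Q|\psi+C\eta m_Q$.

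Write $\mathbf 1_Q\overline F\,d\mu=f\,dz$. In Lebesgue norms, $\|f\|_1=m_Q$ and $\|f\|_\infty\le Ch^{-d/2}$, so $\|f\|_{4/3}^4\le Cm_Q^3h^{-d/2}$. Choose $\varphi$ with $|\varphi|=\psi$ and $\widehat F_Q\,\varphi=|\widehat F_Q|\psi$. By Fubini, Hölder and Plancherel,
$$
\begin{aligned}
\Big(\int|\widehat F_Q|\psi\Big)^4
&\le\|f\|_{4/3}^4\int\Big|\int e^{i\zeta\cdot z/h}\varphi(\zeta)\,d\zeta\Big|^4dz\\
&\le Cm_Q^3\,h^{-d/2}\,h^{d+1}\,\|\psi*\psi\|_2^2\\
&\lessapprox m_Q^4\,(h/r^2)^{(d+2)/2}\,\delta^\beta=(\eta m_Q)^4.
\end{aligned}
$$
The last equality follows from (7). This proves (11), and with it the proposition. ∎

## 5. Proof of the Theorem

Let $c_0>0$ be a small constant, chosen below. By (A) we may assume that $h$ is small. Let $T\ge1$ be a power of $2$ with $T\le c_0\log(1/h)<2T$, and let $A$ be the norm of
$$S:L^{p'}([0,T];L^{q'})\to L^2.$$
It is finite by (4). We will show that $A^2\le C(1+A)$. Fix $F$ of norm $1$, and put $\sigma=\frac12-\frac1q>0$.

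**Near and far times.** Divide $[0,T]$ into unit intervals. Write $B=B_{\rm near}+B_{\rm far}$, where $B_{\rm near}$ collects the pairs of equal or adjacent intervals. If $|G|\le|F|$, then (4) and $p'\le2$ give $|B_{\rm near}(G,G)|\le C$. Together with (6), this gives
$$\|SG\|_2^2\le C+|B_{\rm far}(G,G)|\le C+Ce^{CT}\|G\|_{L^1L^a}^2\qquad(1\le a\le2). \tag{13}$$

**Decomposition by size.** For $k\in\mathbb Z$, let $\alpha_k(t)$ be the value at $2^k$ of the decreasing rearrangement of $|F(t)|$. Put
$$F_k=F\,\mathbf 1_{\{\alpha_{k+1}<|F|\le\alpha_k\}},\qquad b_k(t)=2^{k/q'}\alpha_k(t).$$
Then $F=\sum_kF_k$, and $F_k(t)$ vanishes outside a set of measure $2^{k+1}$. Hence
$$\|F_k(t)\|_a\le2\cdot2^{k(1/a-1/q')}b_k(t)\quad(1\le a\le\infty),\qquad\sum_kb_k(t)^{q'}\le2\|F(t)\|_{q'}^{q'}. \tag{14}$$
Since $p',q'\le2$, Minkowski's inequality gives
$$\sum_k\|b_k\|_{p'}^2\le C. \tag{15}$$

Let $R=h^{-\kappa/8}$. We remove three parts of $F$ in turn.

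1. The part at times when $\|F(t)\|_{q'}>R$ has $L^1L^{q'}$ norm at most $R^{1-p'}$. From now on, set $F_k=b_k=0$ at those times.
2. The sum of the $F_k$ with $2^k<R^{-1}$ has $L^1L^1$ norm at most $CTR^{-1/q}$.
3. The sum of the $F_k$ with $2^k>R$ has $L^1L^2$ norm at most $CTR^{-\sigma}$.

If $c_0$ is small enough, (13) gives $\|SG\|_2\le C$ for each of these parts $G$. What remains is
$$F^\circ=\sum_{|k|\le\log_2R}F_k,$$
whose terms satisfy $\|F_k(t)\|_1,\|F_k(t)\|_\infty\le4R^2$ by (14).

**The remaining part.** Partition the far region of $[0,T]^2$ into Whitney squares $I\times J$. Here $I,J$ are dyadic intervals of equal length $2^j\ge1$ that are not adjacent but have adjacent parents. Their distance is at least $2^j$, and each interval has at most three partners.

Fix such a square and indices $k,l$ occurring in $F^\circ$. Put
$$\tilde k=k-\tfrac{jd}2,\qquad\tilde l=l-\tfrac{jd}2,\qquad \mathcal N=\|b_k\|_{L^{p'}(I)}\|b_l\|_{L^{p'}(J)}.$$
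By (14), Hölder's inequality in time, and admissibility,
$$\|\mathbf 1_IF_k\|_{L^1L^1}\le C2^{jd/4+\tilde k/q}\|b_k\|_{L^{p'}(I)},\qquad\|\mathbf 1_IF_k\|_{L^1L^2}\le C2^{-\sigma\tilde k}\|b_k\|_{L^{p'}(I)}. \tag{16}$$
The same bounds hold for $\mathbf 1_JF_l$.

Apply Proposition 3 to $F_k/(4R^2)$ and $F_l/(4R^2)$ on each pair of unit subintervals of $I$ and $J$. The errors total at most $CT^2R^4e^{CT}h^\kappa$, which is $O(h^{\kappa/4})$ for small $c_0$. The first bound in (16) then gives
$$|B(\mathbf 1_IF_k,\mathbf 1_JF_l)|\le C2^{(\tilde k+\tilde l)/q}\mathcal N+Ch^{\kappa/4}.$$

The left side is also at most $\|S(\mathbf 1_IF_k)\|_2\|S(\mathbf 1_JF_l)\|_2$. Estimate either factor by (3) and (16), and the other by the definition of $A$. This gives
$$|B(\mathbf 1_IF_k,\mathbf 1_JF_l)|\le CA\min(2^{-\sigma\tilde k},2^{-\sigma\tilde l})\,\mathcal N.$$

The function $\min\{(u+v)/q,-\sigma u,-\sigma v\}$ is continuous, positively homogeneous, and negative away from the origin. It is therefore at most $-2\varepsilon(|u|+|v|)$ for some $\varepsilon>0$. The two estimates combine to give
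$$|B(\mathbf 1_IF_k,\mathbf 1_JF_l)|\le C(1+A)\,2^{-2\varepsilon(|\tilde k|+|\tilde l|)}\mathcal N+Ch^{\kappa/4}.$$

For fixed $j,k,l$, the sum of $\mathcal N$ over the squares is at most $C\|b_k\|_{p'}\|b_l\|_{p'}$, by Cauchy–Schwarz and $p'\le2$. The sum of the exponential factor over $j$ is at most $C2^{-\varepsilon|k-l|}$. There are $O(\log^3(1/h))$ error terms. By (15),
$$|B_{\rm far}(F^\circ,F^\circ)|\le C(1+A)\sum_{k,l}2^{-\varepsilon|k-l|}\|b_k\|_{p'}\|b_l\|_{p'}+C\le C(1+A).$$

Adding the near part and the three removed parts gives $\|SF\|_2^2\le C(1+A)$. Taking the supremum over $F$ yields $A^2\le C(1+A)$, so $A\le C$.

**Conclusion.** Return to the measure $dV$. By duality and rescaling, $A\le C$ is estimate (1) on $[0,hT/2]$. By unitarity it holds on every translate of this interval, and boundedly many translates cover $[0,h\log(1/h)]$. This proves (1). Covering $[0,1]$ in the same way gives
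$$\|e^{it\Delta}\chi(-h^2\Delta)f\|_{L^p([0,1];L^q)}\le C\big(h\log(1/h)\big)^{-1/p}\,\|\mathbf 1_{\operatorname{supp}\chi}(-h^2\Delta)f\|_2.$$
Take $h=2^{-n}$ and sum using the Littlewood–Paley inequality in (A), Minkowski's inequality ($p\ge2$) and the spectral theorem. This proves (2). ∎
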